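\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\fix}{fix}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\F}{\mathbf F}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\title{Automorphisms of $X_0^*(N)$: a sharp genus bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

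For a positive integer $N$, let $\Gamma_0^*(N)\subset\PGL_2^+(\Q)$ be the group generated by $\Gamma_0(N)$ and the Atkin--Lehner involutions. The quotient $W(N)=\Gamma_0^*(N)/\Gamma_0(N)$ has order $2^{\omega(N)}$. We write $X_0^*(N)=X_0(N)/W(N)$, and denote the genus and the Jacobian of this curve by $g^*(N)$ and $J_0^*(N)$. Automorphisms and endomorphisms are always taken over $\Qbar$. An automorphism is \emph{modular} if it comes from the normalizer of $\Gamma_0^*(N)$ in $\PSL_2(\R)$, and \emph{exceptional} otherwise.

The group $\Aut X_0^*(N)$ was determined by Baker and Hasegawa \cite{BH} for $N$ prime, by Gonz\'alez \cite{Go} for the square of a prime, and by Bars and Gonz\'alez \cite{BG} for $N$ square-free. Dose, Lido and Mercuri \cite{DLM} excluded exceptional automorphisms for $N=n^2$ when $n\ge10^{400}$, and when $n>11$ is a prime power other than $16,27,32,64$. (Their paper \cite{DLM2} treats the curves attached to subgroups of $\mathrm{GL}_2(\Z/n\Z)$.) The modular automorphisms for $4,9\nmid N$ were found by Bars and Dalal \cite{BD}. We prove a result in which the level need not be square-free, a square, or large.

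\begin{thm}\label{thm:main}
Suppose that $N$ is not divisible by $8$, or that $N$ is a power of $2$. If $g^*(N)\ge6$, then every automorphism of $X_0^*(N)$ is modular.
\end{thm}

The bound is best possible, since $X_0^*(645)$ has genus $5$ and an exceptional involution \cite{BG}. For prime powers we also treat the small genera, and so extend the theorem of Baker and Hasegawa to every exponent.

\begin{thm}\label{thm:pp}
Let $N=p^n$ be a prime power with $g^*(N)\ge2$. Then
\[
\Aut X_0^*(N)\cong
\begin{cases}
\Z/2\Z&\text{if }N=67,73,103,107,125,167,191;\\
(\Z/2\Z)^2&\text{if }N=121;\\
\Z/4\Z\circ Q_8&\text{if }N=128;\\
\Z/8\Z&\text{if }p=2,\ n\ge8;\\
\Z/3\Z&\text{if }p=3;\\
\{1\}&\text{otherwise.}
\end{cases}
\]
Exceptional automorphisms occur exactly in the first three cases.
\end{thm}

Here $\Z/4\Z\circ Q_8$ is the central product, of order $16$, of $\Z/4\Z$ and the quaternion group.

As in \cite{KM,BH,DLM}, we start from a commutation relation between an automorphism and a Hecke operator. Those papers deduce from it that the curve has small gonality. We deduce instead that the Hecke correspondence has non-negative self-intersection, and this bounds the genus directly by an inequality of Ihara \cite{Ih}. Factors with complex multiplication can spoil the commutation relation. We deal with them by averaging over the automorphisms which act trivially on the other factors.

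In Section \ref{sec:str} we prove the intersection inequality. In Section \ref{sec:genus} we give a genus formula which reduces the work to a short list of levels. Sections \ref{sec:odd} and \ref{sec:even} prove Theorem \ref{thm:main} for $8\nmid N$ by reduction modulo $2$. Section \ref{sec:pp} treats the powers of $2$ and proves Theorem \ref{thm:pp}. A few facts about newforms of level $30$, $125$, $343$ or dividing $256$ are quoted from the tables \cite{Cr,LM}.

\medskip
We have not proved Theorem \ref{thm:main} for the multiples of $8$ which have an odd prime factor. For these levels $J_0^*(N)$ is in general not semistable at $2$, and the Hecke operators at odd primes give weaker bounds.

\section{Hecke operators and $\Aut X_0^*(N)$}\label{sec:str}

Let $S^*(N)$ be the space of cusp forms of weight $2$ on $\Gamma_0^*(N)$. Let $f$ be a newform of level $L\mid N$ with Atkin--Lehner signs $\epsilon_p$, where $\epsilon_p=1$ if $p\nmid L$. By \cite{AL}, the multiplicity of $f$ in $S^*(N)$ is $\prod_p m_p$, where for $k=\ord_p(N/L)$
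\begin{equation}\label{eq:mult}
m_p=\tfrac12(k+1)\quad(k\text{ odd}),\qquad m_p=\tfrac12(k+1+\epsilon_p)\quad(k\text{ even}).
\end{equation}
In particular, \emph{multiplicities do not decrease when $N$ is replaced by a multiple}.

The Jacobian $J_0^*(N)$ is $\Q$-isogenous to a product of abelian varieties $A_f$, with totally real Hecke fields $K_f$. We recall the following facts (see \cite{Ri1,Ri2}).
\begin{itemize}
\item If $f$ has no CM, then $A_f$ has no CM factor, the Galois representations of $f$ are absolutely irreducible on open subgroups, and $K_f$ is its own commutant in $\End A_f\otimes\Q$.
\item If $f$ has CM by $K$, then $A_f$ is isogenous to a power of an elliptic curve with CM by $K$. The commutant of $K_f$ is then $K_f\otimes K$, with Galois acting on the second factor.
\end{itemize}

Let $l\nmid N$ be a prime. Call $f$ \emph{$l$-special} if it has CM by a field in which $l$ splits. Let $J^\flat\subset J_0^*(N)$ be the abelian subvariety belonging to the forms which are not $l$-special. It is stable under all endomorphisms. Let $\sigma$ be a Frobenius element at $l$, and let $F$ be its action on a rational Tate module $\mathcal V$ prime to $l$. Then $u^\sigma=FuF^{-1}$ for every endomorphism $u$, and $T_l=F+lF^{-1}$.

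\begin{lem}\label{lem:sigma}
Every endomorphism of $J^\flat$ is fixed by $\sigma^2$.
\end{lem}
\begin{proof}
On the endomorphisms of the non-CM part, Galois acts through characters $\chi$ for which one of our forms is the twist by $\chi$ of another. Comparing determinants gives $\chi^2=1$. On the CM part of $J^\flat$ we have $T_l=0$, so $F^2=-l$ is a scalar.
\end{proof}

In the next two lemmas $X$ is an Atkin--Lehner quotient of genus at least $2$, with Fuchsian group $\Gamma$. A \emph{modular correspondence} is a sum of curves in $X\times X$ parametrized by $z\mapsto(z,\gamma z)$ with $\gamma\in\PGL_2^+(\Q)$. We call such a correspondence $T$ \emph{admissible} if it equals its transpose and $T\circ T$ has a branch $z\mapsto cz$ with $c\ne1$. The first lemma is in the spirit of \cite{CU}.

\begin{lem}\label{lem:crit}
Let $T$ be admissible and $u,u'\in\Aut X$. If $Tu=u'T$ as divisors on $X\times X$, then $u$ is modular.
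\end{lem}
\begin{proof}
Transposing gives $Tu'=uT$, so $u$ commutes with $T^2$. Let $\lambda$ be the hyperbolic measure on $X$, and write $u^*\lambda=\rho\lambda$. The function $\rho$ is integrable, and continuous outside a finite set. The operator $P$ of averaging over $T^2$ preserves $\lambda$, and therefore $P\rho=\rho$. Hence
\[
\int\sqrt\rho\,d\lambda=\int\sqrt{P\rho}\,d\lambda\ \ge\ \int P\sqrt\rho\,d\lambda=\int\sqrt\rho\,d\lambda .
\]
By strict concavity, $\rho$ is constant on $T^2(x)$ for almost every $x$. Since $x\in T^2(x)$, the lift of $\rho$ to the upper half plane is invariant under $z\mapsto cz$ as well as under $\Gamma$. These generate a dense subgroup of $\PSL_2(\R)$, so $\rho=1$. Thus a local lift of $u$ is an element $\beta\in\PSL_2(\R)$. By analytic continuation $\beta$ lifts $u$ everywhere, and so it normalizes $\Gamma$.
\end{proof}

\begin{lem}\label{lem:key}
Let $T$ be admissible of degree $d$, let $H$ be a normal subgroup of $\Aut X$, and let $u,u'\in\Aut X$. Suppose that $T$ preserves $\mathcal V^H$ and that $Tu=u'T$ on $\mathcal V^H$. Suppose also that for every $h\in H$ the divisors $Tu$ and $hu'T$ have no common component. Then
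\[
\tfrac12\tr(T^2\mid\mathcal V^H)\le d^2 .
\]
The condition on components holds if $u$ is exceptional and $T$ has irreducible support.
\end{lem}
\begin{proof}
By the Lefschetz formula,
\[
0\le (Tu)\cdot(hu'T)=2d^2-\tr(TuTu'^{-1}h^{-1}\mid\mathcal V).
\]
Averaging over $h$ turns the trace into the trace on $\mathcal V^H$ of $TuTu'^{-1}=u'T^2u'^{-1}$. The last assertion follows from Lemma \ref{lem:crit}.
\end{proof}

The eigenvalues of a symmetric correspondence are real. So the inequality remains true on any $T$-stable subspace of $\mathcal V^H$.

\begin{prop}\label{prop:good}
Let $l\nmid N$, and let $H$ be the group of automorphisms of $X_0^*(N)$ which act trivially on $J^\flat$. Then $Y=X_0^*(N)/H$ is defined over $\Q$ and has genus at least $\dim J^\flat$. If $X_0^*(N)$ has an exceptional automorphism, then the eigenvalues $a_i$ of $T_l$ on $H^0(Y,\Omega^1)$ satisfy $\sum a_i^2\le(l+1)^2$.
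\end{prop}
\begin{proof}
The group $H$ is normal and Galois stable, so $F$ and $T_l$ preserve $\mathcal V^H$. For any automorphism $u$, Lemma \ref{lem:sigma} shows that $u^\sigma$ and $u^{\sigma^{-1}}$ agree on $\mathcal V^H$. Therefore $(F+lF^{-1})u=u^\sigma(F+lF^{-1})$ there, and Lemma \ref{lem:key} applies.
\end{proof}

For a curve $Y$ of genus $g$ over $\F_2$, put $\nu_q=\#Y(\F_q)$, and write the characteristic polynomial of Frobenius as $\prod_{i=1}^g(x^2-a_ix+2)$. Then
\begin{equation}\label{eq:nu}
\nu_2=3-\sum a_i,\qquad \nu_4=5+4g-\sum a_i^2 .
\end{equation}

\begin{lem}\label{lem:F2}
{\rm(a)} If $\sum a_i^2\le9$, then $g\le6$.

{\rm(b)} We always have $\sum(a_i+1)^2\ge2g-2$.
\end{lem}
\begin{proof}
We follow Ihara's method \cite{Ih}. The inequalities $\nu_8\ge\nu_2$ and $\nu_{16}\ge\nu_4$ read
\[
\sum(a_i^3-7a_i)\le6,\qquad\sum(a_i^4-9a_i^2+12)\le12 .
\]
Since $a^4\ge3a^2-\frac94$, the second gives $\frac{39}4g\le12+6\sum a_i^2$, which proves (a). For real $a$ we have
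\begin{multline*}
22(a+1)^2+7(a^3-7a)+2(a^4-9a^2+12)\\
=44+\tfrac18\big((4a^2+7a-3)^2+7a^2+2a+7\big)>44 .
\end{multline*}
Summing over the $a_i$, we find that the integer $\sum(a_i+1)^2$ exceeds $2g-3$.
\end{proof}

\section{The genus of $X_0^*(N)$ for $N$ not square-free}\label{sec:genus}

Put $\mu(N)=2^{-\omega(N)}N\prod_{p\mid N}(1+1/p)$, so that $X_0^*(N)$ has hyperbolic area $\pi\mu(N)/3$. We use the standard description of $\Gamma_0^*(N)$ by trees. For each prime $p$ there is a path $P_p$ of length $\ord_pN$ on the standard apartment of the tree of $\PGL_2(\Q_p)$, and $\Gamma_0^*(N)$ is the stabilizer in $\PGL_2^+(\Q)$ of all these unoriented paths.

Let $p$ be an odd prime with $p^2\mid N$, and put $L=N/p^2$. Removing the two end edges of $P_p$ gives a path $P_p^\circ$. Replacing $P_p$ by $P_p^\circ$ gives a group $\Gamma^\circ\supset\Gamma_0^*(N)$ conjugate to $\Gamma_0^*(L)$. The sheets of the covering $X_0^*(N)\to X_0^*(L)$ correspond to the ways of extending $P_p^\circ$ by one edge at each end. Their number is
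\[
d=\tfrac12p(p+1)\ \text{ if }p\nmid L,\qquad d=p^2\ \text{ if }p\mid L .
\]
For $\gamma\in\Gamma^\circ$, let $\fix\gamma$ be the number of extensions which $\gamma$ preserves.

\begin{lem}\label{lem:genus}
We have
\begin{equation}\label{eq:genus}
g^*(N)=1+\Big(1-\frac1p\Big)\frac{\mu(N)}{12}+\frac dp\big(g^*(L)-1\big)+\delta,
\end{equation}
where
\[
\delta=\sum_x\frac1{2\,\#\Gamma^\circ_x}\sum_{1\ne\gamma\in\Gamma^\circ_x}\Big(\frac dp-\fix\gamma\Big)
\]
and $x$ runs over the elliptic points of $X_0^*(L)$, with stabilizers $\Gamma^\circ_x$. Every term of $\delta$ is non-negative. If $p\nmid L$, the terms with $\gamma^2=1$ vanish.
\end{lem}
\begin{proof}
Let $\gamma$ generate the stabilizer of a cusp in $\Gamma^\circ$. A unipotent element which fixes a vertex and two of its neighbours fixes all the neighbours, and then its unipotent $p$-th root still fixes the vertex. Since the $p$-th root of $\gamma$ is not in $\Gamma^\circ$, we get $\fix\gamma=0$. As $\gamma^p$ fixes every extension, there are exactly $d/p$ points above each cusp. The Riemann--Hurwitz formula and the area formula for $\Gamma^\circ$ now give \eqref{eq:genus}.

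Let $\gamma\neq1$ have finite order. The kernel of $\PGL_2(\Z_p)\to\PGL_2(\F_p)$ is torsion-free, so $\gamma$ fixes at most two neighbours of any vertex which it fixes. If $p\nmid L$, the extensions are the pairs of points of $\mathbf P^1(\F_p)$. An involution preserves exactly $(p+1)/2$ pairs, and an element of larger order preserves at most one. If $p\mid L$, then $\fix\gamma\le p$ when $\gamma$ reverses $P_p^\circ$, and $\fix\gamma\le1$ otherwise.
\end{proof}

For odd $M$, put $\kappa(M)=g^*(2M)-g^*(M)$. By \eqref{eq:mult} this is the dimension of the $2$-new part of $S^*(2M)$, and it does not decrease when $M$ is replaced by an odd multiple.

Let $m$ be odd and prime to $p$. The curve $X_0^*(m)$ has at most one elliptic point of order greater than $2$, and that order is $3$ or $6$. So $\delta\le(p+1)/6$ for $N=p^2m$. Comparing \eqref{eq:genus} for $p^2m$ and $2p^2m$, we obtain
\begin{equation}\label{eq:kappa}
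\kappa(p^2m)\ge\frac{(p^2-1)\mu(m)}{48}-\frac{p+1}6 .
\end{equation}

Now let $M$ be odd and not square-free, and suppose that $g^*(M)\le6$ or $g^*(2M)\le8$. Then \eqref{eq:genus} gives $(1-1/p)\mu(M)\le12(5+d/p)$ for every $p$ with $p^2\mid M$. Table \ref{tab:genus} lists all such $M$, together with $M=343$. The genera are obtained from \eqref{eq:genus}.

\begin{table}[ht]
\caption{The genera $g^*(M)$ and $g^*(2M)$}\label{tab:genus}
\small\setlength{\tabcolsep}{3.5pt}
\begin{tabular}{|c|*{13}{c}|}
\hline
$M$&9&25&27&45&49&63&75&81&99&117&121&125&135\\
$g^*(M)$&0&0&0&0&0&1&1&1&1&2&2&2&2\\
$g^*(2M)$&0&0&0&1&1&1&1&3&2&3&4&5&3\\
\hline
$M$&147&153&169&171&175&189&207&225&245&261&275&279&289\\
$g^*(M)$&2&2&3&3&3&3&3&4&3&4&4&5&7\\
$g^*(2M)$&3&4&6&4&4&5&5&7&7&9&7&7&12\\
\hline
$M$&297&315&325&333&343&351&361&363&369&375&495&525&585\\
$g^*(M)$&6&3&6&8&10&6&9&7&6&6&5&7&8\\
$g^*(2M)$&9&5&9&11&15&10&16&10&12&12&8&10&12\\
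\hline
\end{tabular}
\end{table}

\begin{lem}\label{lem:node}
If $M$ is odd and not square-free, and $g^*(2M)\ge2$, then $\kappa(M)>0$.
\end{lem}
\begin{proof}
Suppose $\kappa(M)=0$, and write $M=p^nm$ with $n\ge2$ and $p\nmid m$. By \eqref{eq:kappa} we have $(p-1)\mu(m)\le8$, so $p^2m\in\{9,45,63,25,75,49\}$. The table shows that $\kappa$ is positive at $45,49,81,125$ and $189$. Hence $M\in\{9,27,63,25,75\}$, and then $g^*(2M)\le1$.
\end{proof}

\begin{lem}\label{lem:CM}
Let $M$ be odd, take $l=2$, and suppose that a $2$-special form occurs in $S^*(M)$. Then $\kappa(M)\ge5$. Moreover, the subvariety $J^\flat\subset J_0^*(M)$ has dimension $6$ if $M=343$, and dimension at least $7$ otherwise.
\end{lem}
\begin{proof}
Let $f$ be such a form, and let $-D$ be the discriminant of its CM field. Then $D\equiv7\pmod8$, so $D$ has a prime factor $p\equiv5,7\pmod8$. Since $f$ has trivial character, $D^2$ divides its level.

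Suppose that $p^2$ exactly divides the level. Then the Hecke character of $f$ is quadratic on the units at $p$, so inertia at $p$ acts through two characters of order $4$. The local sign for this type is $\epsilon_p=\big(\frac{-2}p\big)=-1$ (see \cite[Prop.~2]{Ro}). So in all cases \eqref{eq:mult} gives $p^3\mid M$. The same argument shows that $S^*(M')$ contains no $2$-special form when $M'$ is odd and cube-free.

If $p\ge23$, then \eqref{eq:genus} and \eqref{eq:kappa} give $g^*(p^2)\ge11$ and $\kappa(p^2)\ge7$.

If $p=5$ or $13$, then $D\ne p$, so $q^2\mid M$ for another prime $q$. Multiplying by $q^2$ a level prime to $q$ doubles all multiplicities. As $\kappa(125)=\kappa(169)=3$, we get $\kappa(M)\ge6$. For $p=13$ we have $g^*(169q^2)\ge36$. For $p=5$ we have $g^*(25q^2)\ge4$, and the two forms in $S^*(125)$, which have no CM, contribute four more dimensions to $J^\flat$.

Finally let $p=7$. We have $\kappa(343)=5$. There are $18$ newforms of level $343$ without CM, and $6$ of them have sign $+1$ \cite{LM}. This settles $M=343$ and the multiples of $7^4$. If $343q\mid M$ for a prime $q\ne7$, then $S^*(49q)$ is non-zero by \eqref{eq:genus}, and it supplies a seventh form.
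\end{proof}

\section{Reduction modulo $2$ for odd $N$}\label{sec:odd}

For square-free $N$, Bars and Gonz\'alez \cite[Thms.~1 and 2]{BG} show that $\Aut X_0^*(N)$ is trivial when $g^*(N)\ge6$. So in this section and the next we assume that $N$ is not square-free.

We shall need the number $\nu_4$ of $\F_4$-points of seven curves; these are given in Table \ref{tab:points}. In each case $X_0^*(N/p^2)$ has genus $0$, so it has five points over $\F_4$. The points of $X_0^*(N)$ above a non-cuspidal point correspond to the orbits of its stabilizer on the $d$ sheets, and all supersingular points are rational over $\F_4$.

For example, the five points of $X_0^*(41)$ are the cusp and four supersingular points. Three of the latter have stabilizer $\Z/2\Z$ and one has stabilizer $(\Z/2\Z)^2$. Above these five points $X_0^*(369)$ has $2+3\cdot4+3=17$ points.

\begin{table}[ht]
\caption{Points of $X_0^*(N)$ over $\F_4$}\label{tab:points}
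\begin{tabular}{|l|*{7}{c}|}
\hline
$N$&169&279&297&325&351&369&375\\
\hline
cusps&1&2&3&3&3&2&1\\
supersingular&10&8&11&11&11&15&15\\
ordinary&0&0&0&2&0&0&2\\
\hline
$\nu_4$&11&10&14&16&14&17&18\\
$\sum a_i^2$&6&15&15&13&15&12&11\\
\hline
\end{tabular}
\end{table}

\begin{prop}\label{prop:odd}
Theorem \ref{thm:main} holds for odd $N$.
\end{prop}
\begin{proof}
Suppose that $g^*(N)\ge6$ and that there is an exceptional automorphism. Apply Proposition \ref{prop:good} with $l=2$. The quotient $Y$ has good reduction at $2$ if its genus is positive \cite{LL}. So Lemma \ref{lem:F2}(a) gives
\[
\dim J^\flat\le g(Y)\le6 .
\]
If a $2$-special form occurs, Lemma \ref{lem:CM} forces $N=343$ and $g(Y)=6$. This is impossible, since a curve of genus $10$ cannot cover a curve of genus $6$.

Hence $J^\flat=J_0^*(N)$ and $Y=X_0^*(N)$. Thus $g^*(N)=6$ and $\sum a_i^2\le9$. By Table \ref{tab:genus}, $N$ is one of $297,325,351,369,375$, and Table \ref{tab:points} excludes all five.
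\end{proof}

\section{Reduction modulo $2$ for even $N$}\label{sec:even}

Let $M$ be odd, and put
\[
X'=X_0^*(M),\qquad J'=J_0^*(M),\qquad \widetilde X=X_0(2M)/W(M).
\]
The curve $\widetilde X$ has an involution $w=w_2$, with quotient $X_0^*(2M)$, and a map $\pi:\widetilde X\to X'$ of degree $3$. In the tree at $2$, preserving a path of length two amounts to fixing the third edge at its midpoint, with its orientation. So the Fuchsian group of $\widetilde X$ is conjugate to $\Gamma_0^*(4M)$, and we may identify $X_0^*(4M)$ with $\widetilde X$ (cf.~\cite{Ha}).

Let $k=\overline\F_2$. We use the model of $X_0(2M)$ in \cite{DR}, and the fact that the quotient of a semistable model by a finite group is semistable \cite{Ra}. The special fibre of $\widetilde X$ consists of two copies of $X'_k$ crossing at the supersingular points. The map $\pi$ is the identity on one copy and Frobenius on the other. The involution $w$ exchanges the copies and acts on the nodes as Frobenius. So the special fibre of $X_0^*(2M)$ is obtained from $X'_k$ by gluing each supersingular point not rational over $\F_2$ to its conjugate, and it has $\kappa(M)$ nodes.

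Let $s=\pi^*\pi_*-1$. This is a correspondence of degree $2$ with $s^2=s+2$. It is irreducible, because $\pi$ has ramification indices $1$ and $2$ above $\infty$ and so is not Galois. The correspondence
\[
T=sw+ws=U_2+U_2^t
\]
is admissible of degree $4$. It descends to an admissible correspondence of degree $4$ on $X_0^*(2M)$, again denoted by $T$, whose support is the irreducible curve given by $z\mapsto2z$.

Let $X$ be $\widetilde X$ or $X_0^*(2M)$; in the second case we read $w=1$. Let $A$ be the $2$-new part of the Jacobian of $X$, and let $\sigma$ be a Frobenius element at $2$. On the old part $F+2F^{-1}=T_2$. On $A$ we have $F+2F^{-1}=-3w$ and $s=-1$. Using $\pi_*w\pi^*=T_2$, we find
\begin{equation}\label{eq:ES}
T=F+2F^{-1}+w\ \text{ on }\mathcal V,\qquad T=-2w\ \text{ on }A.
\end{equation}

The variety $A$ is the largest abelian subvariety with toric reduction at $2$, so it is stable under $\Aut X$. Let $H$ be the group of automorphisms which act trivially on $A$. Endomorphisms of $A$ act faithfully on the character group of the torus, and $\sigma$ acts on this group as $-w$. Thus $u^\sigma\in Hwuw$ for every $u\in\Aut X$, and hence $u^{\sigma^2}\in Hu$. As in Proposition \ref{prop:good}, it follows from \eqref{eq:ES} that $T$ preserves $\mathcal V^H$ and that $Tu=u^\sigma T$ there. So Lemma \ref{lem:key} gives:

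\begin{lem}\label{lem:new}
Let $u\in\Aut X$. If $Tu$ and $hu^\sigma T$ have no common component for any $h\in H$, then $\kappa(M)\le\dim A\le4$.
\end{lem}

We first treat $N=4M$.

\begin{lem}\label{lem:V}
Suppose that no $2$-special form occurs in $S^*(M)$. Embed $R=\End J'\otimes\Q$ in $\End J'_k\otimes\Q$ by reduction, and let $V$ be the Verschiebung. Then $R\cap VR=0$.
\end{lem}
\begin{proof}
Suppose that $r\in R$ is non-zero and $Vr\in R$. Choose $\phi:J'\to A_f$ over $\Q$ with $\phi r\ne0$. The commutant of $K_f$ is a field, so $A_f$ has no non-zero proper abelian subvariety stable under $K_f$. Hence $\sum t_i\phi rr_i=1$ for some $t_i\in K_f$ and $r_i\in\Hom(A_f,J')\otimes\Q$.

Since $V$ commutes with $t_i$ and $\phi$, the Verschiebung of $A_f$ equals $\sum t_i\phi(Vr)r_i$, and so it lifts to characteristic $0$. The lift commutes with $K_f$ and is fixed by $\sigma$. As $f$ is not $2$-special, it lies in $K_f$. Then $x^2-a_2(f)x+2$ has a double root. By Coleman and Edixhoven \cite{CE}, this never happens in weight $2$.
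\end{proof}

\begin{prop}
If $g^*(4M)\ge5$, then every automorphism of $X_0^*(4M)$ is modular.
\end{prop}
\begin{proof}
The maps $\pi$ and $\pi w$ have prime degree and different ramification at $\infty$, so they generate the function field of $\widetilde X$. If $X'$ had genus $0$, then $\widetilde X$ would have genus at most $4$. Thus $g^*(M)\ge1$. Let $u\in\Aut\widetilde X$.

Suppose first that a $2$-special form occurs in $S^*(M)$. By Lemmas \ref{lem:CM} and \ref{lem:new}, $Tu$ shares a component with some $hu^\sigma T$. This gives $sa=bs$, where $a\in\{u,wu,uw,wuw\}$ and $b\in\Aut\widetilde X$. Then $a$ commutes with $s^2=s+2$, hence with $s$, and so $a$ descends to $X'$. Since $g^*(M)\ge6$, the automorphism of $X'$ so obtained is modular by Proposition \ref{prop:odd}. Therefore $a$ and $u$ preserve the hyperbolic metric, and they are modular.

Now suppose that no $2$-special form occurs. Both components of the special fibre have positive genus, so they appear in the stable model. Replacing $u$ by $wu$ if necessary, we may assume that $u$ preserves each of them. Then $u^*$ acts on the abelian quotient $J'_k\times J'_k$ of the reduction of the Jacobian by a matrix $\diag(\alpha,\beta)$. It also acts on the old part, which is isogenous to $J'\times J'$ through $(\pi^*,w^*\pi^*)$, by a matrix with entries $x,y,z,t\in R$. The description of $\pi$ modulo $2$ gives
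\[
\begin{pmatrix}\alpha&0\\0&\beta\end{pmatrix}
\begin{pmatrix}1&V\\V&1\end{pmatrix}=
\begin{pmatrix}1&V\\V&1\end{pmatrix}
\begin{pmatrix}x&y\\z&t\end{pmatrix}.
\]
The first row yields $(x+Vz)V=y+Vt$. We have $rV=Vr^\sigma$ for $r\in R$, and $V^2=VT_2-2$. Hence
\[
V(x^\sigma+T_2z^\sigma-t)=y+2z^\sigma .
\]
By Lemma \ref{lem:V}, $y=-2z^\sigma$. The second row gives $z=-2y^\sigma$ in the same way. Since $\sigma$ has finite order on $R$, we conclude that $y=z=0$.

Thus $u$ preserves $\pi^*J'$. So it preserves the function field of the image of $\widetilde X$ in the dual quotient of the Jacobian. This image is an \'etale cover of $X'$ through which $\pi$ factors. As $\pi$ is ramified and of prime degree, the image is $X'$ itself. Hence $u$ commutes with $s$, and likewise with $wsw$. The correspondence $s+wsw$ is admissible, since its square contains $(sw)^2$. So $u$ is modular by Lemma \ref{lem:crit}.
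\end{proof}

For $N=2M$ we need to know the modular automorphisms.

\begin{lem}\label{lem:modular}
Let $N=2M$, and let $h\ne1$ be a modular automorphism of $X_0^*(N)$. Then $N=9L$ with $3\nmid L$, and $h$ is an involution. The subvariety $(1-h)J_0^*(N)$ is isogenous over $\Qbar$ to the quotient of the Jacobian of $X_0(3L)/W(L)$ by $J_0^*(L)$.
\end{lem}
\begin{proof}
Let $\gamma\in\PGL_2^+(\Q)$ normalize $\Gamma=\Gamma_0^*(N)$ and induce $h$. Fix a prime $p$ and put $n=\ord_pN$. The midpoint of $P_p$ is the only point of the tree fixed by $\Gamma$, so $\gamma$ fixes it. If $n\le1$, this shows that $\gamma$ preserves $P_p$.

Let $n\ge2$, so that $p$ is odd. The closure of $\Gamma$ in $\PGL_2(\Q_p)$ contains $\mat1101$ and $\mat10{p^n}1$. Their common fixed points form the ball of radius $n/2$ about the midpoint, and the same is true of their squares. Since $w_2\in\Gamma$, the closure also contains $\diag(2,1)$. Let $\Phi$ be the set of points fixed by all squares in $\Gamma$. It contains $P_p$, lies in the ball, is fixed pointwise by $\diag(4,1)$, and is preserved by $\gamma$.

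If $p\ge5$, then $\diag(4,1)$ fixes only the standard apartment, so $\Phi=P_p$. If $p=3$, it fixes only the points within distance $1$ of the apartment. So removing the leaves of $\Phi$ gives $P_3^\circ$, and $\gamma$ preserves $P_3^\circ$. When $n\ge3$, the pointwise stabilizer of $P_3^\circ$ in $\Gamma$ has fixed set $P_3$, again because of $\diag(2,1)$. So $\gamma$ preserves $P_3$ in this case too.

Since $\gamma\notin\Gamma$, we must have $\ord_3N=2$ and $\gamma\in\Gamma^\circ$. The group $\Gamma^\circ$ maps onto $\PGL_2(\F_3)=S_4$, and $\Gamma$ is the preimage of $B=\langle(12),(34)\rangle$. Hence $\langle\Gamma,\gamma\rangle$ is the preimage of the normalizer $D$ of $B$, which has order $8$. The preimage of $S_3$ defines $X_0(3L)/W(L)$. The isogeny now follows from the identity of characters
\[
\mathrm{Ind}_B^{S_4}1-\mathrm{Ind}_D^{S_4}1=\mathrm{Ind}_{S_3}^{S_4}1-1 .\qedhere
\]
\end{proof}

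\begin{prop}
Theorem \ref{thm:main} holds for $N=2M$.
\end{prop}
\begin{proof}
Suppose that $g^*(N)\ge6$ and that $u$ is exceptional. By Lemmas \ref{lem:crit} and \ref{lem:new} we have $\kappa(M)\le4$. So no $2$-special form occurs, by Lemma \ref{lem:CM}. Applying Lemma \ref{lem:sigma} to the old part, we see that $\sigma^2$ acts trivially on $\Aut X_0^*(N)$. We claim that some exceptional automorphism is fixed by $\sigma$.

Put $v=u^{-1}u^\sigma\in H$, so that $v^\sigma=v^{-1}$. We may assume $v\ne1$. Since $v$ acts trivially on $A$, it fixes both branches of every node of the special fibre. By Lemma \ref{lem:node} there is at least one node. Let $x,x^\sigma\in X'(k)$ be its branches, and let $v$ act on the tangent line at $x$ by $\zeta\in k^\times$. The generic fibre is smooth, so $v$ acts at $x^\sigma$ by $\zeta^{-1}$, and $v^{-1}$ acts there by $\zeta$. On the other hand $v^\sigma$ acts at $x^\sigma$ by $\zeta^2$. Hence $\zeta=1$, and the order of $v$ is a power of $2$.

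The involution $h\in\langle v\rangle$ is fixed by $\sigma$. To prove the claim, it is enough to show that $h$ is exceptional. Suppose that $h$ is modular, and write $N=9L$ as in Lemma \ref{lem:modular}.

Assume that $p^2\mid L$ for some prime $p$. Then $\kappa(9p^2)\le4$, and \eqref{eq:kappa} gives $p=5$. The newform of level $30$ has $\epsilon_2=1$, so it occurs on $X_0(3L)/W(L)$, and it does not occur on $X_0^*(L)$. Thus $(1-h)J_0^*(N)$ has a factor with toric reduction at $2$. This contradicts $h\in H$.

Assume instead that $L$ is square-free. Let $B\subset J_0^*(N)$ be the subvariety belonging to the forms of square-free level. The only non-trivial quadratic twist of such a form which has level dividing $N$ is its twist by $\big(\frac{-3}{\cdot}\big)$. That twist has $\epsilon_3=-1$ \cite{AL}, so it does not occur in $S^*(N)$. Hence $B$ is stable under all endomorphisms, and it contains $(1-h)J_0^*(N)$ by Lemma \ref{lem:modular}. Since $B$ is semistable, its endomorphisms are defined over $\Q$ \cite{Ri1}. So $v$ and $h$ act trivially on $B$. It follows that $(1-h)J_0^*(N)=0$, which is absurd. This proves the claim.

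An automorphism fixed by $\sigma$ commutes with $T=F+2F^{-1}+1$ on $\mathcal V$. We apply Lemma \ref{lem:key} to an exceptional one, with the trivial subgroup. If the $a_i$ are the eigenvalues of $T_2$ on $S^*(M)$, we get
\begin{equation}\label{eq:final}
4\kappa(M)+\sum(a_i+1)^2\le16 .
\end{equation}
By Lemma \ref{lem:F2}(b) this implies $2g^*(2M)-g^*(M)\le9$. As $\kappa(M)>0$, we have $6\le g^*(2M)\le8$. Table \ref{tab:genus} now leaves only $M=169$ and $M=279$.

For these two levels, the points in Table \ref{tab:points} which are not rational over $\F_2$ are the $2\kappa(M)$ branches of the nodes. So $\nu_2$ equals $5$ and $6$ respectively. By \eqref{eq:nu}, the left side of \eqref{eq:final} is $12+5$ for $M=169$ and $8+14$ for $M=279$. Both values exceed $16$, a contradiction.
\end{proof}

\section{$\Aut X_0^*(N)$ for prime powers $N$}\label{sec:pp}

We have $g^*(2^n)\le1$ for $n\le6$, while $g^*(128)=3$ and $g^*(256)=9$. So the next result completes the proof of Theorem \ref{thm:main}.

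\begin{prop}
If $n\ge8$, then every automorphism of $X_0^*(2^n)$ is modular.
\end{prop}
\begin{proof}
We use Proposition \ref{prop:good} with $l=3$, and show that $\sum a_i^2\ge20$. There are four newforms of level $128$. They have no CM and satisfy $a_3=\pm2$, and one of them has sign $+1$. If $n\ge9$, then by \eqref{eq:mult} their multiplicities in $S^*(2^n)$ add up to at least $5$, as required.

Let $n=8$. The old forms span a space of dimension $7$, and none of them is $3$-special. So $g(Y)\ge7$, and the Riemann--Hurwitz formula gives $Y=X_0^*(256)$. Besides the four forms above, $S^*(256)$ contains a newform with $a_3=-2$.
\end{proof}

For even exponents, the following computation may be compared with \cite{DLM}.

\begin{lem}\label{lem:norm}
Let $N=p^n$ with $g^*(N)\ge2$. The group of modular automorphisms of $X_0^*(N)$ is trivial if $p\ge5$, and is $\Z/3\Z$ if $p=3$. For $p=2$ it is $Q_8$ if $n=7$, and $\Z/8\Z$ if $n\ge8$.
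\end{lem}
\begin{proof}
We first show that the normalizer of $\Gamma=\Gamma_0^*(N)$ normalizes $\Gamma_0(N)$. If $n$ is odd, then $\Gamma_0(N)$ consists of the elements of $\Gamma$ with square determinant.

If $n=2e$, conjugate $\Gamma$ into $\PSL_2(\Z)$ by $z\mapsto p^ez$. Its parabolic elements are then those of $\Gamma(p^e)$, and the smallest congruence subgroup containing them is $\Gamma(p^e)$ \cite{Wo}. The group $\Gamma/\Gamma(p^e)$ is dihedral, and the image of $\Gamma_0(N)$ is its rotation subgroup $(\Z/p^e\Z)^\times/\pm1$. This subgroup is characteristic, since $p^e\ge11$.

Let $h=8,3,1$ according as $p=2$, $p=3$ or $p\ge5$, and put $K=N/h^2>1$. By \cite{CN}, the normalizer of $\Gamma_0(N)$ is conjugate under $z\mapsto hz$ to $\Gamma_0^*(K)$. Under this conjugation $\Gamma_0(N)$ becomes the group $\Delta$ of matrices $\mat ab{Kc}d\in\Gamma_0(K)$ with $b\equiv c\equiv0\pmod h$. The group we want is the centralizer of $w_K$ in $\Gamma_0(K)/\Delta$.

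A coset of $\Delta$ is determined by $(b/d,c/a)\in(\Z/h\Z)^2$, and $w_K$ acts by $(t,t')\mapsto(-t',-t)$. So the centralizer consists of the $h$ cosets $\gamma_t=(t,-t)$. For $\gamma_t$ we have $a/d\equiv1+Kt^2\pmod h$, and therefore
\[
\gamma_t\gamma_s=\gamma_r,\qquad r\equiv\frac{t+(1+Kt^2)s}{1-K(1+Kt^2)ts}\pmod h .
\]
If $h\mid K$, this is addition in $\Z/h\Z$. If $(h,K)=(8,4)$, then $\gamma_1^2=\gamma_6$ and $\gamma_6^2=\gamma_4$, so $\gamma_1$ has order $8$. If $(h,K)=(8,2)$, then $\gamma_t^2=\gamma_4$ for all $t\ne0,4$, so the group is $Q_8$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pp}]
For $g^*(N)\ge6$ the result follows from Theorem \ref{thm:main} and Lemma \ref{lem:norm}. For $N$ prime it is the theorem of \cite{BH}. By Table \ref{tab:genus}, there remain $N=121,169,125$ and $128$. For the first two, Gonz\'alez \cite{Go} shows that the groups are $(\Z/2\Z)^2$ and $\{1\}$.

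The curve $X_0^*(125)$ has genus $2$. Its Jacobian is $A_f$, where $f$ has no CM and $a_2(f)^2+a_2(f)=1$. A non-trivial inner twist of $f$ would be by $\big(\frac\cdot5\big)$, and would make $-a_2(f)$ conjugate to $a_2(f)$. So there is none, and $\End A_f\otimes\Q=\Q(\sqrt5)$ by \cite{Ri2}. Hence the hyperelliptic involution is the only non-trivial automorphism.

The curve $X_0^*(128)$ has genus $3$ and is not hyperelliptic \cite{Ha}. By the classification of plane quartics \cite[\S6.5]{Do}, an automorphism group which contains $Q_8$ is either $\Z/4\Z\circ Q_8$ or has order $48$ or $96$. In the last two cases the Jacobian is isogenous to a product of CM elliptic curves. But $S^*(128)$ contains a form without CM, so the group is $\Z/4\Z\circ Q_8$.

Comparing these groups with Lemma \ref{lem:norm} gives the assertion about exceptional automorphisms.
\end{proof}

\begin{thebibliography}{99}
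\bibitem{AL} A.~O.~L. Atkin and J. Lehner, Hecke operators on $\Gamma_0(m)$, Math. Ann. 185 (1970).
\bibitem{BH} M. Baker and Y. Hasegawa, Automorphisms of $X_0^*(p)$, J. Number Theory 100 (2003).
\bibitem{BD} F. Bars and T. Dalal, The modular automorphisms of quotient modular curves, arXiv:2505.08401.
\bibitem{BG} F. Bars and J. Gonz\'alez, The automorphism group of the modular curve $X_0^*(N)$ with square-free level, arXiv:2007.03998.
\bibitem{CU} L. Clozel and E. Ullmo, Correspondances modulaires et mesures invariantes, J. Reine Angew. Math. 558 (2003).
\bibitem{CE} R. Coleman and B. Edixhoven, On the semi-simplicity of the $U_p$-operator on modular forms, Math. Ann. 310 (1998).
\bibitem{CN} J.~H. Conway and S.~P. Norton, Monstrous moonshine, Bull. London Math. Soc. 11 (1979).
\bibitem{Cr} J.~E. Cremona, \emph{Algorithms for Modular Elliptic Curves}, 2nd ed., Cambridge Univ. Press, 1997.
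\bibitem{DR} P. Deligne and M. Rapoport, Les sch\'emas de modules de courbes elliptiques, in Lecture Notes in Math. 349, Springer, 1973.
\bibitem{Do} I. Dolgachev, \emph{Classical Algebraic Geometry: A Modern View}, Cambridge Univ. Press, 2012.
\bibitem{DLM} V. Dose, G. Lido and P. Mercuri, Automorphisms of Cartan modular curves of prime and composite level, arXiv:2005.09009.
\bibitem{DLM2} V. Dose, G. Lido and P. Mercuri, Automorphisms of general modular curves, arXiv:2610.08998.
\bibitem{Go} J. Gonz\'alez, Automorphism group of split Cartan modular curves, arXiv:1503.02851.
\bibitem{Ha} Y. Hasegawa, Hyperelliptic modular curves $X_0^*(N)$, Acta Arith. 81 (1997).
\bibitem{Ih} Y. Ihara, Some remarks on the number of rational points of algebraic curves over finite fields, J. Fac. Sci. Univ. Tokyo Sect. IA Math. 28 (1981).
\bibitem{KM} M.~A. Kenku and F. Momose, Automorphism groups of the modular curves $X_0(N)$, Compositio Math. 65 (1988).
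\bibitem{LL} Q. Liu and D. Lorenzini, Models of curves and finite covers, Compositio Math. 118 (1999).
\bibitem{LM} The LMFDB Collaboration, \emph{The $L$-functions and Modular Forms Database}, www.lmfdb.org.
\bibitem{Ra} M. Raynaud, $p$-groupes et r\'eduction semi-stable des courbes, in \emph{The Grothendieck Festschrift III}, Birkh\"auser, 1990.
\bibitem{Ri1} K. Ribet, Endomorphisms of semi-stable abelian varieties over number fields, Ann. of Math. 101 (1975).
\bibitem{Ri2} K. Ribet, Twists of modular forms and endomorphisms of abelian varieties, Math. Ann. 253 (1980).
\bibitem{Ro} D. Rohrlich, Variation of the root number in families of elliptic curves, Compositio Math. 87 (1993).
\bibitem{Wo} K. Wohlfahrt, An extension of F. Klein's level concept, Illinois J. Math. 8 (1964).
\end{thebibliography}

\end{document}
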